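# The sharp thin-shell constant of unitarily invariant convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the thin-shell parameter of the unit ball of any unitarily invariant norm on $n\times n$ matrices satisfies $\sigma^2\le\frac12+o(1)$, uniformly in the norm. The operator norm and the nuclear norm both attain $\frac12$ in the limit. For conjugation-invariant convex bodies of self-adjoint matrices the sharp constant is $2$. For the Schatten $p$-balls we prove $\sigma^2\to2(\frac12-\frac1p)^2$, uniformly in $p\in[1,\infty]$, in all the classical matrix spaces.

## 1. Introduction

For a log-concave random vector $X$ in a $d$-dimensional Euclidean space, put
$$\sigma^2(X)=\frac1d\operatorname{Var}|\widetilde X|^2,$$
where $\widetilde X$ is an affine image of $X$ with mean zero and identity covariance. We write $\sigma^2(K)$ when $X$ is uniform on a convex body $K$.

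We consider the following families of spaces $E_n$ with their group actions. Here $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$, and $U,V$ are unitary over the relevant field. The parameters $\beta,c$ are used in Section 3.

| Type | $E_n$ | Action | $\beta$ | $c$ |
|---|---|---|---|---|
| A | self-adjoint $n\times n$ over $\mathbb F$ | $UXU^*$ | $\dim_{\mathbb R}\mathbb F$ | |
| B | $M_n(\mathbb F)$ | $UXV$ | $\dim_{\mathbb R}\mathbb F$ | $\beta-1$ |
| B | complex symmetric $n\times n$ | $UXU^T$ | $1$ | $1$ |
| B | real antisymmetric of size $2n$, resp. $2n+1$ | $UXU^T$ | $2$ | $0$, resp. $2$ |

"Invariant" refers to these actions. Let $K_{p,n}\subset E_n$ be the unit ball of the Schatten $p$-norm.

### Previous results

Radke and Vritsiou [RV] proved that $\sigma^2(K_{p,n})$ is of order one for $p\gtrsim n^2\log n$, in type B and for complex Hermitian matrices. Their computation gives the limit $\frac12$ for the operator norm on $M_n(\mathbb F)$. Vritsiou [V] treated the operator norm on all self-adjoint spaces.

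In type A, Dadoun, Fradelizi, Guédon and Zitt [DFGZ] found the limiting variance for fixed $p>3$. The central limit theorem of Dworaczek Guera, Memin and Pain [DMP] extends this to fixed $p\ge2$. (In type A these four papers use the Hilbert–Schmidt norm itself. Our isotropic normalization differs by a rescaling of the direction of the identity matrix.)

The general thin-shell conjecture was proved by Klartag and Lehec [KL]. The stronger KLS conjecture was proved by Bizeul, Klartag and Lehec [BKL] and by Song and Zhang. Chen and Klartag [CK] found the optimal general thin-shell constants: $\sigma^2\le8$ for log-concave vectors and $\sigma^2\le4$ for convex bodies. To my knowledge these are also the best known bounds for general invariant measures and bodies.

### New results

**Theorem 1.** Fix one of the families $E_n$. As $n\to\infty$, the supremum of $\sigma^2$ over each of the following classes converges to the stated value.

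| | Invariant convex bodies | Invariant log-concave laws |
|---|---|---|
| Type B, or type A with symmetry under $X\mapsto-X$ | $1/2$ | $9/2$ |
| Type A | $2$ | $6$ |

The first row is attained in the limit by $K_{1,n}$ and $K_{\infty,n}$, and by the density proportional to $e^{-\|X\|_{S_1}}$. The second row is attained in the limit by $\{X\ge0:\operatorname{Tr}X\le1\}$, and by the density proportional to $e^{-\operatorname{Tr}X}\mathbf 1_{X\ge0}$.

**Theorem 2.** For each of the families $E_n$,
$$\lim_{n\to\infty}\ \sup_{1\le p\le\infty}\Big|\sigma^2(K_{p,n})-2\Big(\frac12-\frac1p\Big)^2\Big|=0 .$$

Compared with the works above, Theorem 2 adds finite $p$ in type B, the range $1\le p<2$ in type A, and uniformity in $p$. In Section 6 we use it to answer a question from [RV] on correlations between entries. The proofs use compactness and give no rate of convergence.

The constants come from an inequality on the line. Write $\psi[s,t]=(\psi(s)-\psi(t))/(s-t)$. For a measure $\mu$ on $\mathbb R$ put
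$$\Phi_\mu(t)=\int\log|t-s|\,d\mu(s),\qquad \Sigma(\mu)=\int\Phi_\mu\,d\mu,\qquad \mathcal E_\mu(\psi)=\iint_{s\ne t}\psi[s,t]^2\,d\mu\,d\mu .$$
For a probability measure $\mu$, let $v(\mu)$ be its variance, and let
$$S(\mu)=\sup\big\{2\operatorname{Cov}_\mu(t,\psi)-\mathcal E_\mu(\psi):\ \psi\text{ bounded and Borel}\big\}.$$
Call $\mu$ *admissible* if it has no atoms, its support is a compact interval, and $\Phi_\mu$ is finite and convex on that interval.

**Theorem 3.** If $\mu$ is admissible, then $S(\mu)\le\frac32v(\mu)^2$. If $\mu$ is also symmetric, then $S(\mu)\le\frac98v(\mu)^2$.

To prove Theorem 1, we show that every limiting spectral law $\mu$ of invariant log-concave matrices is admissible, and that $\sigma^2$ is asymptotically at most $4S(\mu)/v(\mu)^2$.

The quantity $S$ is a free analogue of the $H^{-1}$ norm used by Klartag [K], and is related to the free Stein discrepancy of [FN]. A free KLS bound with a universal constant is due to Diez [D]. We use the free Ornstein–Uhlenbeck kernel [Bi], Chebyshev expansions in the spirit of [LP], a ground-state identity as in [FLS], and the passage from balls to exponential densities used in [KMP, RV].

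## 2. Proof of Theorem 3

### Chebyshev expansions

Let $d\omega=\frac2\pi\sqrt{1-t^2}\,dt$ on $[-1,1]$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\omega)$. The polynomials $U_j(\cos\theta)=\sin((j+1)\theta)/\sin\theta$ form an orthonormal basis. Put
$$f_j=\langle f,U_j\rangle,\qquad AU_j=(j+1)U_j,\qquad a(f,g)=\sum_j(j+1)f_jg_j .$$
For $f\in C^\infty[-1,1]$ the expansion converges uniformly with all its derivatives.

Let $P_r(s,t)=\sum_jr^jU_j(s)U_j(t)$ for $0\le r<1$. With $s=\cos\theta$, $t=\cos\phi$ and $\zeta=st+z\sin\theta\sin\phi$, direct integration gives
$$\frac{U_j(s)U_j(t)}{j+1}=\frac12\int_{-1}^1U_j(\zeta)\,dz .$$
The generating function of the $U_j$ therefore yields
$$\int_0^rP_q(s,t)\,dq=\frac12\int_{-1}^1\frac{r\,dz}{1-2r\zeta+r^2}.\tag{1}$$
Differentiating in $r$, we get $P_r=(1-r^2)/D_r>0$, where
$$D_r=(1-2r\cos(\theta-\phi)+r^2)(1-2r\cos(\theta+\phi)+r^2).$$
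The kernel of $A^{-1}$ with respect to $\omega$ is $R=\int_0^1P_r\,dr$. Jensen's inequality in (1) gives
$$R(s,t)\ge\frac1{2(1-st)}.\tag{2}$$

For $f\in L^2(\omega)$,
$$\frac12\iint(f(s)-f(t))^2P_r(s,t)\,d\omega\,d\omega=\sum_j(1-r^j)f_j^2 .$$
We have $D_r\ge4r^2(s-t)^2$, and $D_r\to4(s-t)^2$ as $r\to1$. Dividing by $1-r$ and letting $r\to1$ gives
$$\mathcal E_\omega(f)=4\sum_jjf_j^2\in[0,\infty].$$
Now integrate the pointwise identity
$$h(s)h(t)\,\psi[s,t]^2=(\psi h)[s,t]^2-(\psi^2h)[s,t]\;h[s,t].$$
For $0\le h\in C^\infty[-1,1]$ and bounded $\psi$ with $\mathcal E_\omega(\psi)<\infty$, we obtain
$$\mathcal E_{h\omega}(\psi)=4a(\psi h,\psi h)-4\langle\psi^2h,Ah\rangle.\tag{3}$$

### A representation of admissible measures

**Lemma 4.** If $\mu$ is admissible with support $[-1,1]$, there is a probability measure $\kappa$ on $[-1,1]$ such that $\int U_j\,d\kappa=(j+1)\int U_j\,d\mu$ for all $j$.

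*Proof.* By the Riesz representation theorem, it suffices to show that $\int AP\,d\mu\ge0$ for every polynomial $P\ge0$ on $[-1,1]$.

Let $Hf(t)=\frac1\pi\,\mathrm{p.v.}\!\int f(s)(t-s)^{-1}ds$. For $g\in C_c^\infty(-1,1)$, integration by parts gives
$$\pi\int(Hg)'\,d\mu=\int g''\,\Phi_\mu\,dt.\tag{4}$$
By convexity of $\Phi_\mu$, this is nonnegative when $g\ge0$.

Let $f=P\sqrt{1-t^2}\,\mathbf 1_{[-1,1]}$. On $[-1,1]$ we have the classical formulas $H(U_j\sqrt{1-t^2}\,\mathbf 1_{[-1,1]})=T_{j+1}$ and $T_{j+1}'=(j+1)U_j$, where the $T_j$ are the Chebyshev polynomials of the first kind. Thus $(Hf)'=AP$ on $(-1,1)$. Outside $[-1,1]$ we have $(Hf)'\le0$, since $f\ge0$. Also $Hf$ is continuous, since $f$ is Hölder. Hence $(Hf)'\le\mathbf 1_{(-1,1)}AP$ as distributions.

Apply (4) to $g=f(\cdot/r)*\eta$, where $r<1$ and $\eta\ge0$ is a mollifier of small support. This gives
$$\int\big(\mathbf 1_{(-r,r)}\,(AP)(\cdot/r)\big)*\eta\ d\mu\ge0 .$$
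Shrink the mollifier and then let $r\to1$. Since $\mu$ has no atoms, $\int AP\,d\mu\ge0$. ∎

For $0<r<1$ define
$$h_r=\int P_r(\cdot,t)\,d\mu(t),\qquad k_r=\int P_r(\cdot,t)\,d\kappa(t).$$
These are smooth, strictly positive probability densities with respect to $\omega$ on $[-1,1]$, and $Ah_r=k_r$. As $r\to1$, the moments of $h_r\omega$ and $k_r\omega$ converge to those of $\mu$ and $\kappa$. Moreover $rh_r=\int_0^rk_q\,dq$ increases with $r$. Consequently
$$rh_r\omega\le\mu,\qquad h_r\omega\to\mu\ \text{in total variation},\qquad \mathcal E_{h_r\omega}\le r^{-2}\mathcal E_\mu.\tag{5}$$

### The estimate

The ratio $S/v^2$ is affine invariant, so assume that $\operatorname{supp}\mu=[-1,1]$. Put $\kappa_j=\int t^j\,d\kappa$. By Lemma 4, the mean and variance of $\mu$ are
$$m=\frac{\kappa_1}2,\qquad v=\frac{1+2\kappa_2}6-\frac{\kappa_1^2}4 .$$
We claim that for every bounded $\psi$ with $\mathcal E_\mu(\psi)<\infty$,
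$$2\operatorname{Cov}_\mu(t,\psi)-\mathcal E_\mu(\psi)\le\Lambda:=\frac{(1+2\kappa_2)^2-2\kappa_1^2-4\kappa_1\kappa_3}{32}.\tag{6}$$

By (5), it suffices to prove this when $\mu=h\omega$ and $\kappa=k\omega$, with $h$ and $k=Ah$ smooth and strictly positive. Set $g=\psi h-A^{-1}(\psi k)$. Then (3) and (2) give
$$\begin{aligned}
\mathcal E_\mu(\psi)&=4a(g,g)+4\langle\psi^2k,A^{-1}k\rangle-4\langle\psi k,A^{-1}(\psi k)\rangle\\
&=4a(g,g)+2\iint(\psi(s)-\psi(t))^2R(s,t)\,d\kappa\,d\kappa\\
&\ge4a(g,g)+\iint\frac{(\psi(s)-\psi(t))^2}{1-st}\,d\kappa\,d\kappa .
\end{aligned}$$
Since $A^{-1}(t-m)=(t-\kappa_1)/2$, we also have
$$\operatorname{Cov}_\mu(t,\psi)=\langle t-m,g\rangle+\frac14\iint(s-t)(\psi(s)-\psi(t))\,d\kappa\,d\kappa .$$
Complete the square in $g$, and separately under the double integral. The left side of (6) is then at most
$$\frac14\langle t-m,A^{-1}(t-m)\rangle+\frac1{16}\iint(s-t)^2(1-st)\,d\kappa\,d\kappa .$$
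This equals
$$\frac14\Big(\frac18+m^2\Big)+\frac18\big(\kappa_2-\kappa_1^2+\kappa_2^2-\kappa_1\kappa_3\big)=\Lambda,$$
which proves (6).

If $\mu$ is symmetric, then $\kappa_1=0$ and $\Lambda=\frac98v^2$.

In general, reflect so that $b=\kappa_1\in[0,1]$, and put $w=\kappa_2-b^2\ge0$. From $\int(1+t)(t-b)^2d\kappa\ge0$ we get $\kappa_3\ge b^3+(2b-1)w$. Substituting,
$$\begin{aligned}
96\Big(\frac32v^2-\Lambda\Big)&\ge(1-b^2)^2+4w(1-3b+2b^2)+4w^2\\
&=(1-b^2-2w)^2+4w(1-b)(2-b)\ \ge\ 0 .
\end{aligned}$$
This proves Theorem 3. ∎

## 3. The spectrum of an invariant log-concave matrix

From now on $n$ is large, and $C,C_k$ denote constants independent of $n$.

### Setup

Let $X$ have an invariant log-concave density on $E_n$. Let $x_1>\dots>x_n$ be its eigenvalues in type A, and its distinct nonzero singular values in type B. By the Weyl integration formulas (see [RV, Facts 1–4]), $x$ has density $\varrho\propto e^{-W}J$ on the chamber $\{x_1>\dots>x_n\}$, with $x_n>0$ in type B. Here
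$$J(x)=\prod_{i<j}(x_i-x_j)^\beta\quad\text{(A)},\qquad J(x)=\prod_{i<j}(x_i^2-x_j^2)^\beta\prod_i(2x_i)^c\quad\text{(B)} .$$
The function $e^{-W}$ is the restriction of the density of $X$ to the diagonal, or block-diagonal, matrices. So $W$ is convex and invariant under permutations, and in type B also under sign changes. In particular $\varrho$ is log-concave on $\mathbb R^n$. The degree of $J$ is $N=d-n\asymp n^2$.

Let $\mu_x$ be the uniform probability measure on $\{x_i\}$ in type A, and on $\{\pm x_i\}$ in type B. Let $\bar x$ be its mean and $\bar\mu_x$ its centered translate. Put
$$M_k=\int|t|^k\,d\bar\mu_x,\qquad F=M_2,\qquad \tau(X)=\frac{N\operatorname{Var}F}{(\mathbb EF)^2}.$$

In type B the action is irreducible, so $|\widetilde X|^2=d\,F/\mathbb EF$. In type A it is irreducible on the traceless matrices, so $|\widetilde X|^2=(d-1)F/\mathbb EF+\xi^2$. Here $\xi$ is a standardized real log-concave variable, so $\mathbb E\xi^4\le C$. In both cases
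$$\sigma(X)=(1+O(1/n))\sqrt{\tau(X)}+O(1/n),$$
and it suffices to study $\tau$.

Suppose that $X$ is uniform on a body $K\ni0$, and let $1\le p<\infty$. Let $G$ be an independent $\mathrm{Gamma}(1+d/p)$ variable. Then $Y=G^{1/p}X$ has density proportional to $e^{-\|y\|_K^p}$, where $\|\cdot\|_K$ is the gauge of $K$. Since $F$ is homogeneous of degree two,
$$1+\frac{\tau(Y)}N=\frac{\Gamma(1+\frac{d+4}p)\,\Gamma(1+\frac dp)}{\Gamma(1+\frac{d+2}p)^2}\Big(1+\frac{\tau(X)}N\Big).$$
As $1/z\le(\log\Gamma)''(z)\le1/(z-1)$ for $z>1$, the logarithm of the Gamma ratio lies between $\frac4{p(p+d+4)}$ and $\frac4{pd}$. Hence, uniformly in $p$ and $K$,
$$\tau(Y)=(1+O(n^{-2}))\,\tau(X)+\frac4p+O(1/n).\tag{7}$$

### The variance inequality

Define a probability measure $\pi_x$ on ordered pairs of distinct atoms of $\mu_x$. In type A it is uniform. In type B it gives mass $\beta/(4N)$ to each pair $(\pm x_i,\pm x_j)$ with $i\ne j$ and arbitrary signs, and mass $c/(2N)$ to each pair $(s,-s)$. Its marginals are $\mu_x$, its total variation distance from $\mu_x\otimes\mu_x$ is $O(1/n)$, and
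$$\log J(x)=N\int\log|s-t|\,d\pi_x .$$

Identify $u\in\mathbb R^n$ with the function $u(x_i)=u_i$, extended to be odd in type B. Put $\bar u=\int u\,d\mu_x$. The Hessian of $-\log J$ in direction $u$ is $N\mathcal E_x(u)$, where
$$\mathcal E_x(u)=\int u[s,t]^2\,d\pi_x .$$

We use the Brascamp–Lieb inequality [BL, BoL] in the following form. For a probability density $e^{-H_1-H_2}$ on an open convex set, with $H_1$ convex and $C^2$ and $H_2$ convex,
$$\operatorname{Var}f\le\mathbb E\sup_u\big\{2\partial_uf-u^T(\nabla^2H_1)u\big\}.\tag{8}$$
This follows from the smooth, strictly convex case by exhausting the domain, smoothing $H_2$ and adding $\varepsilon|x|^2$.

Since $\partial_uF=2\operatorname{Cov}_{\mu_x}(t,u)$, the choice $H_1=-\log J$ gives
$$N\operatorname{Var}F\le4\,\mathbb ES_x,\qquad S_x=\sup_u\big\{2\operatorname{Cov}_{\mu_x}(t,u)-\mathcal E_x(u)\big\}.\tag{9}$$

We also need a crude bound. For any function $g$,
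$$\int(g(s)-g(t))(u(s)-u(t))\,d\pi_x=2\theta_n\operatorname{Cov}_{\mu_x}(g,u),$$
where $\theta_n=n/(n-1)$ in type A and $\theta_n=1+cn/N$ in type B. Write $u(s)-u(t)=(s-t)\,u[s,t]$ and apply Hölder's inequality with exponents $3,6,2$. Taking the supremum over $\|g\|_{L^3(\mu_x)}\le1$ yields
$$\|u-\bar u\|_{L^{3/2}(\mu_x)}\le2M_6^{1/6}\,\mathcal E_x(u)^{1/2}.\tag{10}$$
In particular $S_x\le4M_6^{2/3}$. By (8) and (10), for $f\in C_c^\infty(\mathbb R)$,
$$N\operatorname{Var}\int f\,d\bar\mu_x\le4\|f'\|_\infty^2\,\mathbb EM_6^{1/3}.\tag{11}$$

### Majorization and moments

Let $Z(x)=\log(\sup\varrho/\varrho(x))$. Integrating $\sqrt{\varrho(x)\varrho(x')}\le\varrho(\frac{x+x'}2)$ in $x$, and taking the supremum in $x'$, gives $\mathbb Ee^{Z/2}\le2^n$. So every moment of $Z/n$ is bounded uniformly in $n$.

Write $\nu\prec\mu$ if $\int f\,d\nu\le\int f\,d\mu$ for all convex $f$. If $\mu_y\prec\mu_x$, then $y$ lies in the convex hull of the permutations of $x$ in type A, and of its signed permutations in type B [MOA]. Hence $W(y)\le W(x)$. Since $\varrho(y)\le e^{Z(x)}\varrho(x)$, for $x,y$ in the chamber with $\varrho(x)>0$ we obtain
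$$\mu_y\prec\mu_x\quad\Longrightarrow\quad\log J(y)\le\log J(x)+Z(x).\tag{12}$$

**Lemma 5.** For every integer $k\ge2$, we have $M_k\le C_k(1+Z/n)^{k-1}M_1^k$.

*Proof.* Let $t_0=x_{\lceil n/2\rceil}$ in type A and $t_0=0$ in type B. This is a median of $\mu_x$, so $|t_0-\bar x|\le2M_1$. Put
$$b_j=\int(t-t_0)_+^j\,d\mu_x,\quad L=x_1-t_0,\quad\varepsilon=\frac1{2kL^{k-1}},\quad\alpha=\frac{\varepsilon b_k}{b_1}\le1 .$$
Let $e_j(t)=(t-t_0)_+^j$ in type A and $e_j(t)=\operatorname{sgn}(t)|t|^j$ in type B. Define $\varphi(t)=t+\alpha e_1(t)-\varepsilon e_k(t)$ and $y_i=\varphi(x_i)$.

The slope of $\varphi$ is at least $\frac12$ on the convex hull of the atoms, so $y$ is in the chamber. The differences $y_i-x_i$ sum to zero. They are nonpositive on an initial segment of indices and nonnegative afterwards. Thus $\mu_y\prec\mu_x$.

On the support of $\pi_x$ we have $0\le e_1[s,t]\le1$ and $0\le\varepsilon e_k[s,t]\le\frac12$. So (12) gives
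$$\frac ZN\ge\int\log\varphi[s,t]\,d\pi_x\ge\int\Big(\frac\alpha2e_1[s,t]-2\varepsilon e_k[s,t]\Big)d\pi_x\ge\frac\alpha{12}-8k\varepsilon b_{k-1}.$$
In the last step we used that $e_1[s,t]=1$ on a set of $\pi_x$-measure at least $\frac16$, and that $e_k[s,t]\le k(|e_{k-1}(s)|+|e_{k-1}(t)|)$.

Since $L^{k-1}\le2nb_{k-1}$, it follows that $b_k\le Ck(1+Z/n)\,b_1b_{k-1}$. Iterate, using $b_1\le3M_1$. The reflected construction bounds the lower tail. ∎

## 4. The upper bounds in Theorem 1

Take any sequence of invariant log-concave laws with $n\to\infty$, scaled so that $\mathbb EF=1$. The function $\sqrt F$ is a seminorm of the log-concave vector $x$, so all its moments are bounded by Borell's lemma. Lemma 5 then gives $\mathbb EM_k\le C_k$ for every $k$.

Along a subsequence, $\mathbb E\bar\mu_x$ converges weakly to a law $\mu$ with mean $0$ and variance $1$. By (11), $\bar\mu_x\to\mu$ weakly in probability. The law $\mu$ is symmetric in type B, and also when $X$ is symmetric.

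**Lemma 6.** The law $\mu$ is admissible.

*Proof.* **Step 1.** We show that $\Sigma(\mu)>-\infty$, and that $\Sigma(\nu)\le\Sigma(\mu)$ whenever $\nu\prec\mu$, with $\nu$ symmetric in type B.

Choose deterministic points $x=x^{(n)}$ with $\bar\mu_x\to\mu$, $M_2\le C$ and $Z\le Cn$. In type A, both $J$ and the order $\prec$ are translation invariant. So in applying (12) we may translate $x$ to have $\bar x=0$.

For a centered law $\nu$, let $Q_\nu$ be its nonincreasing quantile function, and put $L_\nu(r)=\int_0^rQ_\nu$. Then $\nu\prec\mu$ if and only if $L_\nu\le L_\mu$ on $[0,1]$. We have $L_{\mu_x}\to L_\mu$ uniformly, and $L_\mu(\frac12)>0$. By concavity, there is $c_0>0$ with $L_{\mu_x}(r)\ge c_0r(1-r)$ for large $n$.

Fix $0<\delta<1$ and set
$$L_n=(1-\delta)\min(L_\nu,L_{\mu_x})+\delta c_0r(1-r),\qquad Q_n=L_n' .$$
Then $L_n$ is concave and $L_n\le L_{\mu_x}$. Also $|Q_n(r)-Q_n(r')|\ge2\delta c_0|r-r'|$, and almost everywhere
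$$Q_n\to Q:=(1-\delta)Q_\nu+\delta c_0(1-2r).$$

Divide $[0,1]$ into $n$ equal intervals in type A, and $2n$ in type B. Define $y$ by letting the atoms of $\mu_y$ be the averages of $Q_n$ on these intervals. Then $\mu_y\prec\mu_x$. Jensen's inequality on each pair of distinct intervals gives
$$\frac1N\log J(y)\ge\iint w_n(r,r')\log|Q_n(r)-Q_n(r')|\,dr\,dr'.\tag{13}$$
Here $w_n$ is the step density encoding the weights of $\pi_y$, so $0\le w_n\le C$ and $w_n\to1$ almost everywhere.

By Fatou's lemma, the lower limit of (13) is at least $\iint\log|Q(r)-Q(r')|\,dr\,dr'$. This is finite and at least $\Sigma(\nu)+\log(1-\delta)$. On the other hand, $\pi_x\to\mu\otimes\mu$ with bounded second moments, so upper semicontinuity gives
$$\limsup\frac1N\log J(x)\le\Sigma(\mu).\tag{14}$$
Now apply (12) and let $\delta\to0$. In particular, $\mu$ has no atoms.

**Step 2.** Write $\Phi=\Phi_\mu$. This function is upper semicontinuous, finite almost everywhere, and at most $\log(1+|t|)$.

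Suppose that $\nu\prec\mu$ and $\nu\le\mu+\gamma$, where $\gamma$ has a bounded, compactly supported density. Then $\Sigma((1-\varepsilon)\mu+\varepsilon\nu)$ is a finite quadratic polynomial in $\varepsilon$. Differentiating at $0$ and using Step 1, we get
$$\int\Phi\,d\nu\le\int\Phi\,d\mu.\tag{15}$$
In type B we first symmetrize $\nu$, which preserves the hypotheses and the left side.

Let $t_1<t_2$ lie in $\operatorname{supp}\mu$, and let $t=\theta t_1+(1-\theta)t_2$ with $0<\theta<1$. For small $\eta>0$, let $\gamma$ be uniform on $[t-\eta,t+\eta]$. Let $\alpha_i$ be the normalized restriction of $\mu$ to $[t_i-\eta,t_i+\eta]$, and let $\alpha$ be the mixture of $\alpha_1$ and $\alpha_2$ with mean $t$.

We have $\gamma\prec\alpha$, because a convex function lies below its secant line on $[t-\eta,t+\eta]$ and above it elsewhere. Applying (15) to $\nu=\mu+\varepsilon(\gamma-\alpha)$ with small $\varepsilon>0$ gives $\int\Phi\,d\gamma\le\int\Phi\,d\alpha$.

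Let $\eta\to0$. On the right use upper semicontinuity. On the left use Fatou's lemma and the elementary bound $\int\log|r-s|\,d\gamma(r)\ge\log|t-s|-1$. We obtain
$$\Phi(t)\le\theta\Phi(t_1)+(1-\theta)\Phi(t_2).\tag{16}$$

It follows that $\Phi$ is finite on $\operatorname{supp}\mu$. On the closure of a gap in the support, $\Phi$ would be strictly concave, contradicting (16). So the support is an interval, and $\Phi$ is convex on it.

If this interval contained a closed half-line, convexity and $\Phi\le\log(1+|t|)$ would make $\Phi$ bounded above there. But the average of $\Phi$ over $[t-1,t+1]$ tends to $+\infty$ as $|t|\to\infty$, by Fatou's lemma. So the support is compact. ∎

The next lemma includes a weight that is needed in Section 5. For $q\ge0$, define $S_x^q$ and $S^q(\mu)$ by subtracting $\int qu^2\,d\mu_x$ and $\int q\psi^2\,d\mu$, respectively, inside the suprema defining $S_x$ and $S(\mu)$.

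**Lemma 7.** Let $x=x^{(n)}$ be random points of the chamber. Suppose that $\mu_x\to\mu$ in probability, that $\mu$ has no atoms, and that $\mathbb E\int t^6\,d\mu_x\le C$. Suppose either that $q_n=q=0$, or that $q_n\ge0$ converges locally uniformly on $\mathbb R\setminus\{0\}$ to a positive continuous function $q$. Then
$$\limsup\mathbb ES_x^{q_n}\le S^q(\mu).$$

*Proof.* The bound $0\le S_x^{q_n}\le4M_6^{2/3}$ gives uniform integrability, and $\int t^6d\mu_x$ is bounded in probability. So it suffices to treat deterministic sequences.

Choose $u=u^{(n)}$ within $1/n$ of the supremum, and with nonnegative value. By (10), the quantities $\mathcal E_x(u)$, $\int q_nu^2\,d\mu_x$ and $\|u-\bar u\|_{L^{3/2}(\mu_x)}$ are bounded. If $q_n=0$, we may take $\bar u=0$. Otherwise $q_n$ is eventually bounded below by a positive constant on an open interval of positive $\mu$-measure, so $\bar u$ is bounded.

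Pass to a subsequence realizing the upper limit, along which the law of $(t,u(t))$ under $\mu_x$ converges to the law of a pair $(T,\Xi)$. The covariances converge, because $\frac16+\frac23<1$ gives uniform integrability. The law of $(s,u(s),t,u(t))$ under $\pi_x$ converges to that of two independent copies of $(T,\Xi)$.

Put $\psi(t)=\mathbb E[\Xi\mid T=t]\in L^{3/2}(\mu)$. Skorokhod's representation, Fatou's lemma and the conditional Jensen inequality give
$$\liminf\mathcal E_x(u)\ge\mathcal E_\mu(\psi),\qquad\liminf\int q_nu^2\,d\mu_x\ge\int q\psi^2\,d\mu .$$
Also $\operatorname{Cov}(T,\Xi)=\operatorname{Cov}_\mu(t,\psi)$. Finally, truncating $\psi$ at $\pm M$ does not increase the two quadratic terms, and the covariance converges as $M\to\infty$. ∎

Apply Lemma 7 with $q=0$ to the centered configuration; centering does not change $S_x$. Together with (9), this gives
$$\limsup\tau(X)\le4S(\mu).$$
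By Lemma 6 and Theorem 3, the right side is at most $6$, and at most $\frac92$ in the symmetric cases. Every sequence of laws has a subsequence of this kind, so the bounds are uniform over each class.

The barycenter of an invariant body is zero in type B and a multiple of the identity in type A. We may therefore translate it to zero. Applying (7) with $p=1$ gives the bounds $6-4=2$ and $\frac92-4=\frac12$. This proves all the upper bounds in Theorem 1.

## 5. Schatten balls and sharpness

For $1\le p<\infty$ put
$$V_p(t)=c_p|t|^p,\qquad c_p=\frac2p\Big(\frac1\pi\int_0^\pi|\cos\theta|^p\,d\theta\Big)^{-1}.$$
Let $V_\infty=0$ on $[-1,1]$ and $V_\infty=+\infty$ elsewhere. We take $W(x)=N\int V^{(n)}d\mu_x$ in two cases.

* **(a)** Any family $E_n$, with $V^{(n)}=V_{p_n}$, where $p_n\in[1,\infty)$ and $p_n\to p\in[1,\infty]$. Put $V=V_p$ and $\Omega=(-1,1)\setminus\{0\}$.
* **(b)** Type A, with $V^{(n)}=V$ equal to $2t$ for $t\ge-1$ and to $+\infty$ otherwise. Put $\Omega=(-1,1)$.

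Up to scaling and translation, these correspond to the matrix densities $e^{-\|Y\|_{S_{p_n}}^{p_n}}$ and $e^{-\operatorname{Tr}Y}\mathbf 1_{Y\ge0}$.

We use the following classical facts (see [ST], in particular Section IV.5). The functional $\Sigma(\nu)-\int V\,d\nu$ has a unique maximizer $\mu=h\omega$ among probability measures. Its support is $[-1,1]$, on which $2\Phi_\mu-V$ is constant. It is the Ullman, arcsine or Marchenko–Pastur law:

| Case | $h(t)$ | Mean $m$ | Variance $v$ |
|---|---|---|---|
| (a), $p<\infty$ | $\frac p2\int_0^1(t^2+(1-t^2)z^2)^{p/2-1}dz$ | $0$ | $\frac p{2(p+2)}$ |
| (a), $p=\infty$ | $\frac1{2(1-t^2)}$ | $0$ | $\frac12$ |
| (b) | $\frac1{2(1+t)}$ | $-\frac12$ | $\frac14$ |

In case (a) the fourth moment is $\frac{3p}{8(p+4)}$. In all cases $\mu$ is admissible, and $h$ is smooth and positive on $\Omega$.

Let $\kappa$ be given by Lemma 4. For $g\in C_c^\infty(\Omega)$ we have $Ag=(H(g\sqrt{1-t^2}))'$ on $[-1,1]$. So (4) gives
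$$\int g\,d\kappa=\int Ag\,d\mu=\frac14\int gV''\,d\omega.\tag{17}$$

### Convergence of the spectrum

Let $y$ be the configuration of block averages of $Q_\mu$. As in (13), $\liminf N^{-1}\log J(y)\ge\Sigma(\mu)$, now by dominated convergence. Also $V^{(n)}\to V$ uniformly on $[-1,1]$; for $p=\infty$ this holds because $c_{p_n}\to0$. From $\varrho(y)\le e^{Z(x)}\varrho(x)$ we get
$$\frac1N\log J(x)-\int V^{(n)}d\mu_x\ge\Sigma(\mu)-\int V\,d\mu-\frac{Z(x)}N-o(1).\tag{18}$$

We have $V^{(n)}(t)\ge|t|-3$, and $N^{-1}\log J(x)\le\log(2\int|t|\,d\mu_x)$ by Jensen's inequality. Hence $\int|t|\,d\mu_x\le C(1+Z/N)$. By Lemma 5, $\mathbb E\int|t|^k\,d\mu_x\le C_k$ for all $k$.

Note that $\liminf V^{(n)}(t_n)\ge V(t)$ whenever $t_n\to t$. By (18) and the semicontinuity used in (14), along any deterministic sequence with $Z=O(n)$, every limit point of $\mu_x$ is a maximizer and so equals $\mu$. Therefore $\mu_x\to\mu$ in probability, and the expected moments converge. In particular $\mathbb EF\to v$.

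### Lower bound

We use a Cramér–Rao argument. Let $\varphi\in C_c^\infty(\Omega)$ be nonzero, and odd in case (a). For small $|\varepsilon|$, the map $\mathcal T_\varepsilon x=(x_i+\varepsilon\varphi(x_i))_i$ is a diffeomorphism of the chamber preserving $\{\varrho>0\}$. Write $\varrho(\mathcal T_\varepsilon x)\det D\mathcal T_\varepsilon(x)=\varrho(x)e^{\ell_\varepsilon(x)}$, so that
$$\ell_\varepsilon=N\!\int\!\log(1+\varepsilon\varphi[s,t])\,d\pi_x-N\!\int\!\big(V^{(n)}(t+\varepsilon\varphi)-V^{(n)}(t)\big)d\mu_x+\sum_i\log(1+\varepsilon\varphi'(x_i)).$$
For fixed $n$, the $\varepsilon$-derivatives of $\ell_\varepsilon$ are bounded uniformly in $x$. Differentiate the identities $\mathbb Ee^{\ell_\varepsilon}=1$ and $\mathbb E[F(\mathcal T_\varepsilon x)e^{\ell_\varepsilon}]=\mathbb EF$ at $\varepsilon=0$. With $\dot\ell=\partial_\varepsilon\ell_\varepsilon|_{\varepsilon=0}$, this gives
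$$\mathbb E\dot\ell=0,\qquad\mathbb E[F\dot\ell]=-2\,\mathbb E\operatorname{Cov}_{\mu_x}(t,\varphi),$$
$$\mathbb E\dot\ell^2=N\,\mathbb E\Big[\mathcal E_x(\varphi)+\int(V^{(n)})''\varphi^2\,d\mu_x\Big]+O(n).$$
Since $(V^{(n)})''\to V''$ uniformly on $\operatorname{supp}\varphi$, the Cauchy–Schwarz inequality yields
$$\liminf N\operatorname{Var}F\ge\frac{4\operatorname{Cov}_\mu(t,\varphi)^2}{\mathcal E_\mu(\varphi)+\int V''\varphi^2\,d\mu}.\tag{19}$$

To compute the denominator, put $g=\varphi h$. Take cutoffs $0\le\chi\in C_c^\infty(\Omega)$ that equal $1$ on $\operatorname{supp}\varphi$ and increase to $1$ on $\Omega$. Formula (3) for $\chi h$ reads
$$\mathcal E_{\chi\mu}(\varphi)=4a(g,g)-4\int A(\varphi^2h)\,\chi\,d\mu .$$
Letting $\chi\uparrow1$ and using (17), we see that the denominator in (19) is $4a(g,g)$. Hence
$$\liminf N\operatorname{Var}F\ge\frac{\langle t-m,g\rangle^2}{a(g,g)}$$
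for every nonzero $g\in C_c^\infty(\Omega)$, odd in case (a).

Such functions approximate $g_*=A^{-1}(t-m)=t/2-m$ in the norm given by $a$. Indeed, $\int(1-t^2)U_i'U_j'\,d\omega=j(j+2)\delta_{ij}$, so for smooth $f$,
$$a(f,f)\le\int\big(f^2+(1-t^2)f'^2\big)\,d\omega .$$
Cutting off $g_*$ within distance $\varepsilon$ of $\pm1$ therefore gives a squared error $O(\sqrt\varepsilon)$. In case (a) we have $g_*(0)=0$, so cutting off near $0$ gives a squared error $O(\varepsilon)$. We conclude that
$$\liminf N\operatorname{Var}F\ge\langle t-m,A^{-1}(t-m)\rangle=\frac18+m^2.\tag{20}$$

Dividing by $v^2$, we get $\liminf\tau(Y)\ge2(\frac12+\frac1p)^2$ in case (a), and $\liminf\tau(Y)\ge6$ in case (b). By (7),
$$\liminf\sigma^2(K_{p_n,n})\ge2\Big(\frac12-\frac1p\Big)^2,\qquad\liminf\sigma^2(\{X\ge0:\operatorname{Tr}X\le1\})\ge2 .$$
Case (a) with $p=1$ and $p=\infty$, together with case (b), matches the upper bounds of Section 4. For $K_{\infty,n}$ itself, we use that $p\mapsto\sigma^2(K_{p,n})$ is continuous on $[1,\infty]$ for fixed $n$. This completes the proof of Theorem 1. ∎

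### Proof of Theorem 2

By compactness of $[1,\infty]$ and the continuity just noted, it suffices to find the limit along sequences as in case (a). The lower bound has been proved. For $p\in\{1,\infty\}$ the upper bound is given by Theorem 1. So let $1<p<\infty$.

Let $q_n=\min((V^{(n)})'',n)$, extended continuously at $0$. Then $V^{(n)}$ is the sum of a convex function and an even $C^2$ function with second derivative $q_n$. Include the contribution of the latter in $H_1$ in (8). This gives $N\operatorname{Var}F\le4\,\mathbb ES_x^{q_n}$, so by Lemma 7,
$$\limsup N\operatorname{Var}F\le4S^{V''}(\mu).$$

Put $k=V''/4$. Integration by parts and the definition of $c_p$ give
$$\int k\,d\omega=\frac1{2\pi}\int_{-1}^1\frac{tV'(t)}{\sqrt{1-t^2}}\,dt=1 .$$
So (17) shows that $\kappa=k\omega$, and hence $k_r\to k$ in $L^1(\omega)$. The explicit formula for $h$ shows that $h$ is bounded when $p>1$.

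Let $\psi$ be bounded with $\mathcal E_\mu(\psi)<\infty$. By (3), (5) and the inequality $a(f,f)\ge2f_1^2=8\langle t,f\rangle^2$,
$$r^{-2}\mathcal E_\mu(\psi)+4r^{-1}\langle\psi^2h,k_r\rangle\ge4a(\psi h_r,\psi h_r)\ge32\langle t,\psi h_r\rangle^2 .$$
Letting $r\to1$ gives
$$\mathcal E_\mu(\psi)+\int V''\psi^2\,d\mu\ge32\operatorname{Cov}_\mu(t,\psi)^2 .$$
Thus $S^{V''}(\mu)\le\frac1{32}$. With (20), this shows $N\operatorname{Var}F\to\frac18$. Finally, by (7),
$$\sigma^2(K_{p_n,n})\to\frac{(p+2)^2}{2p^2}-\frac4p=2\Big(\frac12-\frac1p\Big)^2.\qquad∎$$

## 6. Correlations between entries

Radke and Vritsiou [RV, Section 6] asked for which $p$ the squared entries are negatively correlated. Vritsiou [V] treated $p=\infty$ for real and complex matrices.

**Corollary 8.** Let $1\le p\le\infty$. Let $X$ be uniform on $K_{p,n}\subset M_n(\mathbb F)$, rescaled so that $\mathbb E|X_{11}|^2=1$. Then, with the right sides read as limits when $p=\infty$,
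$$\beta n\operatorname{Cov}(|X_{11}|^2,|X_{12}|^2)\to-\frac{(p-2)(p+6)}{p(p+4)},$$
$$\beta n^2\operatorname{Cov}(|X_{11}|^2,|X_{22}|^2)\to\frac{p^3-60p+16}{2p^2(p+4)}.$$

For large $n$, the first covariance is therefore positive if $p<2$ and negative if $p>2$. The second is negative if $p<p_*$ and positive if $p>p_*$, where $p_*\approx7.61$ is the largest root of $p^3-60p+16$.

*Proof.* Put
$$e=\mathbb E|X_{11}|^4,\quad B=\mathbb E|X_{11}|^2|X_{12}|^2,\quad D=\mathbb E|X_{11}|^2|X_{22}|^2,\quad Q=\mathbb E\,X_{11}\overline{X_{21}}X_{22}\overline{X_{12}} .$$
The first row is spherically distributed in $\mathbb R^{\beta n}$, so $e=(1+2/\beta)B$. By log-concavity, $e=O(1)$. The invariance identities of [RV, Section 6] state that $B=D+2Q/\beta$ and
$$n^{-2}\,\mathbb E\|X\|_{S_4}^4=e+2(n-1)B+(n-1)^2Q,$$
$$n^2+\sigma^2/\beta=n^{-2}\,\mathbb E\|X\|_{S_2}^4=e+2(n-1)B+(n-1)^2D .$$

By the convergence of moments in Section 5,
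$$n^{-3}\,\mathbb E\|X\|_{S_4}^4\to\gamma:=\frac{\int t^4d\mu}{v^2}=\frac{3(p+2)^2}{2p(p+4)}.$$
Here the passage from $Y$ to $X$ contributes only the Gamma ratio of Section 3, which tends to $1$. The case $p=\infty$ again follows by taking $p_n\to\infty$ fast enough.

The two displayed identities give $Q=O(1/n)$ and $D\to1$. Hence $B\to1$, $e\to1+2/\beta$ and $nQ\to\gamma-2$. The second identity can be rewritten as
$$\sigma^2=\beta(e-1)+4(n-1)Q+\beta(n^2-1)(D-1).$$
By Theorem 2,
$$\beta n^2(D-1)\to\frac{(p-2)^2}{2p^2}+6-4\gamma,$$
and then $\beta n(B-1)\to2(\gamma-2)$. These are the stated limits. ∎
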